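\documentclass[reprint,amsmath,amssymb,nofootinbib,aps]{revtex4-2}

\usepackage{braket}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{The}{Theorem}

\begin{document}

\title{Reflecting through eigenspaces of unitaries with an optimal number of gates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Abstract}

If an eigenvalue of a unitary is isolated by an angular gap $\delta$, one can reflect through its eigenspace with error $\epsilon$ using $\Theta(\delta^{-1}\log(1/\epsilon))$ controlled queries. We determine how many other gates this takes. Known single-ancilla circuits spend one rotation per query. We first reduce the number of rotations to $\mathcal O(\log(1/\delta)\log(1/\epsilon))$, still with a single ancilla, and with a leading constant in the query count arbitrarily close to the optimal one. We then prove that the minimal number of Clifford+$\mathsf T$ gates is $\Theta(E+L/\ln(2+L/E))$, where $L=\ln(1/\delta)$ and $E=\ln(1/\epsilon)$. This minimum is reached with a query count of optimal order and $\mathcal O(\log(L+E))$ ancilla qubits. The lower bound holds for any number of queries and ancillas.

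\section{Introduction}

Amplitude amplification \cite{BHMT}, quantum walk search \cite{MNRS} and filtering methods for linear systems \cite{LinTong} all need to single out a subspace coherently. Often, this subspace is only known as an eigenspace of a unitary $U$, whose eigenvalue lies at an angle at least $\delta$ from the rest of the spectrum. The reflection through it must then be assembled, up to an error $\epsilon$, from three resources: controlled queries to $U$ and $U^\dag$, ancilla qubits, and gates that do not depend on $U$. From now on, the word \emph{gate} refers to the latter only, and we write
\begin{equation}
L=\ln(1/\delta),\qquad E=\ln(1/\epsilon).
\end{equation}

The optimal number of queries is $\Theta(E/\delta)$ \cite{MNRS, MdW}, but existing circuits trade the two other resources against each other. Chowdhury, Suba\c{s}\i{} and Somma \cite{CSS} use $\mathcal O(L(E+\log L))$ gates and $\mathcal O(L+\log E)$ ancillas. Claudon \cite{Claudon} obtained a single ancilla from generalized quantum signal processing \cite{GQSP}, at the price of $\mathcal O(E/\delta)$ gates, which is exponential in $L$. Li, Li and Luo \cite{LLL} later gave a single-ancilla Chebyshev filter with closed-form angles. It yields a reflection with about $2\delta^{-1}\ln(8/\epsilon)$ queries and as many rotations. The spectral test behind the recent transducer for ground-state reflections \cite{CGWZ} also uses a number of gates linear in $1/\delta$. We are not aware of an earlier lower bound on the number of gates.\\

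This paper proves three results, compared with earlier work in Table \ref{tab}. Proposition \ref{prop:one} keeps the single ancilla of \cite{Claudon, LLL}, and essentially the query count of \cite{LLL}, with only $\mathcal O(LE)$ gates. Proposition \ref{prop:opt} uses $\mathcal O(\log(L+E))$ ancillas and $\mathcal O(\Gamma)$ Clifford+$\mathsf T$ gates, where
\begin{equation}
\Gamma=E+\frac{L}{\ln(2+L/E)}.
\label{eq:Gamma}
\end{equation}
Compared with \cite{CSS}, the gate count becomes additive in $L$ and $E$, and the dependence of the ancilla count on $L$ is exponentially smaller. Proposition \ref{prop:lower} shows that $\Omega(\Gamma)$ Clifford+$\mathsf T$ gates are necessary for all $\delta$ and $\epsilon$. The same bound holds for arbitrary two-qubit gates when $\epsilon\geq\delta^{\mathcal O(1)}$.\\

\begin{table}[b]
\caption{Reflection circuits with $\mathcal O(E/\delta)$ queries. The last two rows count Clifford+$\mathsf T$ gates and the others allow arbitrary rotations. The first two rows are taken from \cite{CSS}, where the second assumes $\delta=\mathcal O(1/E)$. The lower bound does not restrict the queries.}
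\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Method & Ancillas & Gates\\
\hline
Phase estimation \cite{MNRS} & $\mathcal O(LE)$ & $\mathcal O(LE\log L)$\\
Linear combination \cite{CSS} & $\mathcal O(L+\log E)$ & $\mathcal O(L(E+\log L))$\\
Signal processing \cite{Claudon, LLL} & $1$ & $\mathcal O(E/\delta)$\\
Proposition \ref{prop:one} & $1$ & $\mathcal O(LE)$\\
Proposition \ref{prop:opt} & $\mathcal O(\log(L+E))$ & $\mathcal O(\Gamma)$\\
Proposition \ref{prop:lower} & any & $\Omega(\Gamma)$
\end{tabular}
\end{ruledtabular}
\end{table}

The savings matter most when powers of $U$ are cheap, or when synthesizing a rotation costs more than a query, since our circuits call $U$ through a few long controlled powers. The gains are asymptotic, and we have not optimized the constants in the gate counts.

\section{Technical background}

This section collects known tools. We write $\|\cdot\|$ for the spectral norm, $Y, Z$ for Pauli matrices, $H$ for the Hadamard gate and $R_y(\varphi)=e^{-i\varphi Y/2}$. The Clifford+$\mathsf T$ gates are $H$, CNOT and $\mathsf T=\mathrm{diag}(1,e^{i\pi/4})$. The Pauli gates, the Toffoli gate and the scalar $-1$ are exact products of a constant number of them. The all-zero state of any register is denoted by $\ket0$.

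\subsubsection{From filters to reflections}

Let $V$ act on a system and ancillas, and let $A=\bra0V\ket0$ be its block for the all-zero ancilla state. Then
\begin{equation}
\bra0V^\dag\left(2\ket0\!\bra0-1\right)V\ket0=2A^\dag A-1.
\label{eq:sandwich}
\end{equation}
As in \cite{MNRS, Claudon}, a reflection is therefore obtained as soon as $A^\dag A$ is close to the target projector.

\subsubsection{Fixed-point amplitude amplification}

Let $T_n$ be the Chebyshev polynomial of the first kind. A real polynomial of degree at most $n$ that is bounded by $1$ in modulus on $[-1,1]$ is bounded by $T_n(x)$ at every $x\geq1$ \cite{Rivlin}. Moreover, for $0\leq u<\pi/2$,
\begin{equation}
\tfrac12e^{nu}\leq T_n(1/\cos u)\leq e^{n\tan u}.
\label{eq:cheb}
\end{equation}
Indeed, $T_n(x)=\cosh(n\operatorname{arccosh}x)$, and $\operatorname{arccosh}(1/\cos u)$ has derivative $1/\cos u\in[1,1/\cos^2u]$. The next theorem is due to Yoder, Low and Chuang \cite{YLC}. A full proof is given in \cite{LFL}.

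\begin{The} Let $n$ be odd and $0<\gamma<1$. There are diagonal single-qubit unitaries $D_1,\dots,D_{n-1}$, given in closed form in terms of $n$ and $\gamma$, such that for every single-qubit unitary $v$, the alternating product $v_n=vD_{n-1}v^\dag\cdots vD_2v^\dag D_1v$ satisfies
\begin{equation}
\left|\bra0v_n\ket0\right|=\frac{\left|T_n\left(\left|\bra0v\ket0\right|/\gamma\right)\right|}{T_n(1/\gamma)}.
\end{equation}
\label{the:fp}
\end{The}

\subsubsection{Small-bias sets}

Logarithmically many random frequencies suffice to keep an average of cosines away from $1$. This is a standard fact in the theory of quantum automata \cite{AF, AN}. We include a proof because we need it for a continuous variable.

\begin{The} Let $K\geq1$ and $m\geq50\ln(64K)$ be integers. Draw $t_1,\dots,t_m$ independently and uniformly from $\{1,\dots,K\}$. With probability at least $1/2$,
\begin{equation}
\frac1m\sum_{j=1}^m\cos(t_j\lambda)\leq\frac34\quad\text{for all }\ \frac\pi K\leq|\lambda|\leq\pi.
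\label{eq:bias}
\end{equation}
\label{the:bias}
\end{The}

\begin{proof}
For $\lambda\in[\pi/K,\pi]$, the mean of $\cos(t_j\lambda)$ is
\begin{equation}
\frac1K\left(\frac{\sin((K+1/2)\lambda)}{2\sin(\lambda/2)}-\frac12\right)\leq\frac{\pi}{2K\lambda}\leq\frac12.
\end{equation}
By Hoeffding's inequality, the average in Equation \ref{eq:bias} exceeds $7/10$ at a given $\lambda$ with probability at most $e^{-m/50}$. This average is even and $K$-Lipschitz. It is thus enough to bound it by $7/10$ on a net of radius $1/(20K)$ in $[\pi/K,\pi]$. Such a net needs at most $32K$ points, and $32Ke^{-m/50}\leq1/2$.
\end{proof}

\section{Results}

\subsubsection{Problem statement}

Let $0<\delta,\epsilon\leq1/3$, so that $L,E>1$, and let $\Lambda=\{\lambda:\delta\leq|\lambda|\leq\pi\}$. As in \cite{Claudon}, the target eigenvalue is normalized to $1$. We call $U$ \emph{gapped} if each of its eigenphases is either $0$ or in $\Lambda$, and we write $\Pi$ for the orthogonal projector on $\ker(U-1)$. A query is an application of $U$ or $U^\dag$ with at most one control qubit. A gate is a fixed unitary on at most two qubits.

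\begin{Def} A circuit $W$ of queries and gates is a $(\delta,\epsilon)$-reflection if, for every gapped $U$,
\begin{equation}
\left\|\bra0W\ket0-(2\Pi-1)\right\|\leq\epsilon.
\end{equation}
\label{def}
\end{Def}

This is the error measure of \cite{Claudon}. By unitarity it implies $\|W\ket0-\ket0(2\Pi-1)\|\leq\sqrt{2\epsilon}$, which is the measure of \cite{CSS}. Passing from one to the other changes $E$ by a constant factor.

Definition \ref{def} allows $\Pi=0$ and $\Pi=1$. This is no extra requirement when the gates and controls act on ancillas and $U$ acts on the system, as in all constructions of Table \ref{tab}, because each eigenvector is then processed separately.

\subsubsection{Strategy}

Replacing $U$ by $U^K$ would divide the number of rotations by $K$ if it multiplied the gap by $K$. It does so near the eigenphase $0$, but it also sends every multiple of $2\pi/K$ to $0$. We remove these false zeros by interrupting the controlled $U^K$ with $\mathcal O(\log K)$ weak rotations of its control qubit. Regular trains of weak pulses are a classical tool for selective excitation in magnetic resonance \cite{DANTE}, where they suffer from such sidebands. Our pulses are instead placed on a small-bias set. They add up at $\lambda=0$ and partly cancel whenever $|\lambda|\geq\pi/K$. They cost no query, and Theorem \ref{the:fp} can then be applied with a constant gap.

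To reach $\mathcal O(\Gamma)$ gates, we use the filter $\prod_j(1+U^{k_j})/2$. Filters of this form with random times define the rodeo algorithm \cite{Rodeo}, and spreading the times over many scales was advocated in \cite{CohenOh}. Our contribution is a choice of the $k_j$ that works uniformly on $\Lambda$ and whose sum and number both have optimal order.

In both constructions, randomness only serves to select a list of integers once and for all. A valid list works for every gapped $U$.

\subsubsection{Amplifying the gap with one ancilla}

Fix $0<\beta\leq1/5$ and let $C$ be the controlled-$U$ operation. Suppose first that $\delta\leq\beta/8$. Set
\begin{equation}
K=\left\lfloor\frac{\beta}{8\delta}\right\rfloor,\qquad m=\lceil50\ln(64K)\rceil,
\end{equation}
so that $\beta/16\leq K\delta\leq\beta/8$. Take $t_1\leq\dots\leq t_m$ in $\{1,\dots,K\}$ satisfying Equation \ref{eq:bias}. With the pulse $P=R_y(\beta/m)$ acting on the control qubit, define
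\begin{equation}
\begin{split}
V={}&R_y\left(-\tfrac\pi2-\beta\right)C^{K-t_m}\,P\,C^{t_m-t_{m-1}}\\
&\cdots P\,C^{t_2-t_1}\,P\,C^{t_1}R_y\left(\tfrac\pi2\right).
\end{split}
\end{equation}
This circuit has $K$ queries and $m+2$ gates.

On the eigenspace of eigenphase $\lambda$, $V$ acts as a single-qubit unitary $v(\lambda)$, with $v(0)=1$, and $C$ rotates the Bloch sphere by $\lambda$ about $e_z$. Start from $\ket0$, so that the Bloch vector is $e_x$ after the first gate. Let $r(\lambda)$ be the Bloch vector just before the last gate, and let $\omega(\lambda)\in[0,\pi]$ be the angle between $r(\lambda)$ and $r(0)=(\cos\beta,0,-\sin\beta)$. Then
\begin{equation}
\left|\bra0v(\lambda)\ket0\right|=\cos(\omega(\lambda)/2).
\end{equation}
We bound $\omega$ from below in two ranges.

\emph{Range $|\lambda|\leq\pi/K$.} Work in the frame that rotates with the pulses. In this frame $r(0)$ becomes $e_x$. The Bloch vector starts at $e_x$ and undergoes rotations of total angle $K|\lambda|$ about unit axes $\nu$ with $|\nu-e_z|\leq\beta$. The velocities $\nu\times r$ and $e_z\times r$ differ by at most $\beta$, and rotations are isometries of the sphere. Hence replacing every axis by $e_z$ moves the endpoint by an angle at most $\beta K|\lambda|$. After this replacement, the endpoint is at angle $K|\lambda|\leq\pi$ from $e_x$. Therefore
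\begin{equation}
\omega(\lambda)\geq(1-\beta)K|\lambda|.
\label{eq:near}
\end{equation}

\emph{Range $\pi/K\leq|\lambda|\leq\pi$.} Return to the fixed frame, with Bloch coordinates $(x,y,z)$. Let $\varphi\in[0,\beta]$ be the pulse angle applied so far. Queries preserve $z$, while $dz/d\varphi=-x$ during a pulse. During the $j$-th pulse, the Bloch vector is within an angle $\varphi$ of the position $(\cos t_j\lambda,\sin t_j\lambda,0)$ that it would have without pulses. Thus $x\leq\cos(t_j\lambda)+\varphi$. Integrating over $\varphi$ gives
\begin{equation}
-r_z(\lambda)\leq\frac\beta m\sum_{j=1}^m\cos(t_j\lambda)+\frac{\beta^2}2\leq\frac{3\beta}4+\frac{\beta^2}2.
\end{equation}
Since $-r_z(0)=\sin\beta\geq\beta-\beta^3/6$, we get
\begin{equation}
\omega(\lambda)\geq r_z(\lambda)-r_z(0)\geq\frac\beta4-\frac{\beta^2}2-\frac{\beta^3}6\geq\frac\beta8.
\label{eq:far}
\end{equation}

Equations \ref{eq:near} and \ref{eq:far}, together with $\beta/16\leq K\delta\leq\beta/8$, show that for all $\lambda\in\Lambda$,
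\begin{equation}
\omega(\lambda)\geq\Delta\coloneqq(1-\beta)K\delta\geq\beta/20.
\label{eq:gap}
\end{equation}
If instead $\delta>\beta/8$, take $K=1$, $m=0$ and $V=R_y(-\pi/2)CR_y(\pi/2)$. Then $\omega(\lambda)=|\lambda|$ and Equation \ref{eq:gap} still holds. In both cases $K\leq1+\beta/(8\delta)$ and $m=\mathcal O(L)$.

\subsubsection{Single-ancilla construction}

Let $n$ be the smallest odd integer with $n\geq\Delta^{-1}\ln(8/\epsilon)$ and let $\gamma=\cos(\Delta/2)$. Form the product $V_n$ of Theorem \ref{the:fp} from $V$ and $V^\dag$, with the gates $D_j$ on the ancilla, and set
\begin{equation}
W=ZV_n^\dag ZV_n.
\end{equation}
Let $a(\lambda)=|\bra0v_n(\lambda)\ket0|$. Theorem \ref{the:fp} gives $a(0)=1$. For $\lambda\in\Lambda$, it combines with Equations \ref{eq:gap} and \ref{eq:cheb} to give
\begin{equation}
2a(\lambda)^2\leq\frac2{T_n(1/\gamma)^2}\leq8e^{-n\Delta}\leq\epsilon.
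\end{equation}
By Equation \ref{eq:sandwich}, $W$ is a $(\delta,\epsilon)$-reflection.

The ancilla does not have to be initialized. Indeed, $v_n^\dag Zv_n$ is the Pauli operator along a unit vector whose $z$ coordinate is $2a^2-1$. It equals $Z$ at $\lambda=0$, and its distance to $-Z$ is $2a(\lambda)\leq\sqrt{2\epsilon}$ on $\Lambda$.

The circuit $W$ has $2n(m+3)$ gates, with $n\leq20\beta^{-1}\ln(8/\epsilon)+2$. Its number of queries is
\begin{equation}
2nK\leq\frac{2\ln(8/\epsilon)}{(1-\beta)\delta}+4K\leq\frac{2+3\beta}\delta\ln\frac8\epsilon+4.
\end{equation}
Choosing $\beta=\eta/5$ proves our first result.

\begin{Prop} For all $0<\delta,\epsilon\leq1/3$ and $0<\eta\leq1$, there is a $(\delta,\epsilon)$-reflection $W$ with one ancilla qubit, at most
\begin{equation}
(2+\eta)\,\delta^{-1}\ln(8/\epsilon)+4
\end{equation}
queries, and $\mathcal O\left(\eta^{-1}\log(1/\delta)\log(1/\epsilon)\right)$ gates, all of which are single-qubit gates on the ancilla. It also satisfies $\|W-1\otimes(2\Pi-1)\|\leq\sqrt{2\epsilon}$ for every gapped $U$.
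\label{prop:one}
\end{Prop}

\subsubsection{A short product of cosines}

Let $\ell=\ln(2/\epsilon)$. We now construct positive integers $k_1,\dots,k_M$ such that:
\begin{enumerate}
\item $\sum_j\sin^2(k_j\lambda/2)\geq\ell$ for all $\lambda\in\Lambda$,
\item $M=\mathcal O(\Gamma)$, and
\item $\sum_jk_j=\mathcal O(E/\delta)$.
\end{enumerate}
By symmetry, only $\lambda>0$ needs to be considered.

\emph{One random factor.} Let $\tau\geq1$, let $k$ be uniform in $\{1,\dots,K\}$, and suppose that $\pi/K\leq\lambda\leq\tau^{-1/2}$. The function $h(\theta)=e^{-\tau\sin^2(\theta/2)}$ is $2\pi$-periodic. Over one period, its total variation is at most $2$. Its integral over one period is at most $\pi\sqrt{\pi/\tau}$, because $|\sin(\theta/2)|\geq|\theta|/\pi$ on $[-\pi,\pi]$. The interval $[0,K\lambda]$ is covered by $\lceil K\lambda/2\pi\rceil\leq K\lambda/\pi$ periods. A Riemann sum of step $\lambda$ exceeds the integral by at most $\lambda$ times the variation, so
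\begin{equation}
\mathbb E\,e^{-\tau\sin^2(k\lambda/2)}\leq\sqrt{\frac\pi\tau}+\frac{2\lambda}\pi\leq\frac5{2\sqrt\tau}.
\label{eq:laplace}
\end{equation}

\emph{Choice of scales.} Let $w=\lceil300\ell\rceil$ and define
\begin{equation}
\lambda_1=\delta,\qquad\lambda_{s+1}=\delta\,(2s)^{sw/4}\quad(s\geq1).
\end{equation}
Let $S\geq1$ be the smallest integer with $\lambda_{S+1}\geq1$, and let $\delta_*=1/(5\sqrt S)$. For each $s\leq S$, draw a block of $w$ integers, all independent and uniform in $\{1,\dots,K_s\}$, where
\begin{equation}
K_s=\lceil\pi/\lambda_s\rceil\leq5/\lambda_s\leq5\cdot2^{1-s}/\delta.
\label{eq:Ks}
\end{equation}
Let $F_s(\lambda)$ be the sum of $\sin^2(k\lambda/2)$ over the $sw$ integers $k$ of the first $s$ blocks. The sets $I_s=[\lambda_s,\lambda_{s+1}]\cap[0,\delta_*]$, for $s\leq S$, cover all phases with $\delta\leq\lambda\leq\delta_*$.

\emph{Phases below $\delta_*$.} Fix $\lambda\in I_s$. Equation \ref{eq:laplace} applies with $\tau=25s$ to every integer of the first $s$ blocks. By Markov's inequality and $e^{100\ell}\leq2^{w/2}$,
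\begin{equation}
\begin{split}
\mathbb P\left(F_s(\lambda)\leq4\ell\right)&\leq e^{100s\ell}(4s)^{-sw/2}\\
&\leq(2s)^{-sw/2}.
\end{split}
\end{equation}
The set $I_s\subset[\delta,\lambda_{s+1}]$ contains a net of radius $\delta/60$ with at most $30\lambda_{s+1}/\delta=30(2s)^{sw/4}$ points. The probability that $F_s\leq4\ell$ at a point of this net, for some $s$, is at most
\begin{equation}
30\sum_{s\geq1}(2s)^{-sw/4}\leq30\sum_{s\geq1}2^{-75s}<\frac14.
\end{equation}
Now $\sqrt{F_s}$ is the Euclidean norm of the vector with entries $\sin(k\lambda/2)$. By Equation \ref{eq:Ks} and $w\leq301\ell$, its Lipschitz constant is at most
\begin{equation}
\frac12\Big(w\sum_{q\leq s}K_q^2\Big)^{1/2}\leq\frac{3\sqrt w}\delta\leq\frac{60\sqrt\ell}\delta.
\end{equation}
With probability at least $3/4$, we therefore have $\sqrt{F_s}\geq2\sqrt\ell-\sqrt\ell$ on the whole of $I_s$, for every $s\leq S$.

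\emph{Phases above $\delta_*$.} Add a last block drawn as in Theorem \ref{the:bias}, with parameters
\begin{equation}
\begin{split}
K_*&=\lceil\pi/\delta_*\rceil,\\
m_*&=\left\lceil\max\{8\ell,50\ln(64K_*)\}\right\rceil.
\end{split}
\end{equation}
With probability at least $1/2$ it satisfies Equation \ref{eq:bias}. Its sum of squared sines is then at least $m_*/8\geq\ell$ on $[\delta_*,\pi]$. Altogether, Property 1 holds with probability at least $1/4$, and it can be certified on $\mathcal O(1/\delta)$ net points.

\emph{Size of the list.} If $S>1$, minimality gives
\begin{equation}
(S-1)\ln(2S-2)<4L/w\leq L/E.
\end{equation}
It follows that $S=\mathcal O\left(1+(L/E)/\ln(2+L/E)\right)$, that is, $SE=\mathcal O(\Gamma)$. Moreover,
\begin{equation}
m_*K_*=\mathcal O\left((E+\ln S)\sqrt S\right)=\mathcal O(SE).
\end{equation}
Hence $M=Sw+m_*=\mathcal O(\Gamma)$, which is Property 2. Finally, Equation \ref{eq:Ks} gives $\sum_jk_j\leq10w/\delta+m_*K_*$. Since $\Gamma=\mathcal O(E+L)=\mathcal O(E/\delta)$, Property 3 follows.

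\subsubsection{Gate-optimal construction}

Take a list with Properties 1--3 and let
\begin{equation}
A=\prod_{j=1}^M\frac{1+U^{k_j}}2.
\end{equation}
On the eigenspace of eigenphase $\lambda$, the operator $A^\dag A$ equals $\prod_j\cos^2(k_j\lambda/2)$. This is $1$ at $\lambda=0$. On $\Lambda$ it is at most $e^{-\ell}=\epsilon/2$, by Property 1 and $1-x\leq e^{-x}$. In view of Equation \ref{eq:sandwich}, it remains to find a small circuit $V$ with $\bra0V\ket0=A$.

Each factor is $\bra0HC^{k_j}H\ket0$. We multiply these blocks with a counter, following the compression gadget of Low and Wiebe \cite{LW}. Updating the counter after every factor would cost $\mathcal O(M\log M)$ gates, so we update it in batches.

Let $b=\lceil\log_2(M+1)\rceil$, and take a buffer and a counter of $b$ qubits each. Split the list into $\lceil M/b\rceil$ batches of at most $b$ integers. For each batch:
\begin{enumerate}
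\item apply $HC^kH$ for each $k$ of the batch, each time with a different buffer qubit as the control;
\item add $1$ to the counter, modulo $2^b$, unless the buffer is in the state $\ket0$.
\end{enumerate}
The buffer is not reset between batches. There are fewer than $2^b$ batches, so the counter never wraps around. It ends at zero exactly on the branch where the buffer is zero after every batch. This proves $\bra0V\ket0=A$.

The zero test and the controlled increment are ladders of $\mathcal O(b)$ NOT, CNOT and Toffoli gates. They use $\mathcal O(b)$ work qubits, which are returned to $\ket0$. Hence $V$ has $\mathcal O(b\lceil M/b\rceil)=\mathcal O(M)$ Clifford+$\mathsf T$ gates. The reflection $2\ket0\!\bra0-1$ on the buffer and the counter takes $\mathcal O(b)$ more. No rotation has to be approximated, and we obtain our second result.

\begin{Prop} For all $0<\delta,\epsilon\leq1/3$, there is a $(\delta,\epsilon)$-reflection with $\mathcal O\left(\delta^{-1}\log(1/\epsilon)\right)$ queries, $\mathcal O(\log(L+E))$ ancilla qubits and
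\begin{equation}
\mathcal O\left(E+\frac L{\ln(2+L/E)}\right)
\end{equation}
Clifford+$\mathsf T$ gates.
\label{prop:opt}
\end{Prop}

\subsubsection{Lower bounds}

Let $W$ be any $(\delta,\epsilon)$-reflection, with $Q$ queries and $G$ gates. The gates may act on the system as well as on the ancillas. Run $W$ with the scalar unitary $U=e^{i\lambda}$. Let $p(\lambda)$ be its diagonal matrix element for the all-zero state of all qubits, and let $f=(1+p)/2$. Then $f$ is a trigonometric polynomial with $|f|\leq1$, and
\begin{equation}
|f(0)|\geq1-\frac\epsilon2\geq\frac56,\qquad|f|\leq\frac\epsilon2\ \text{ on }\Lambda.
\label{eq:f}
\end{equation}
Note that $G\geq1$. Otherwise $p(\lambda)=e^{ik\lambda}$ for an integer $k$, and $p(\pi/2)$ and $p(\pi)=p(\pi/2)^2$ could not both be within $1/3$ of $-1$.

\emph{Queries.} We recall Dolph's argument \cite{Dolph}, to assess the constant in Proposition \ref{prop:one}. The frequencies of $f$ lie in an interval of length $Q$ with integer endpoints. After multiplication by a phase, $f$ becomes a combination $g$ of the functions $e^{ij\lambda/2}$ with $|j|\leq Q$, such that $g(0)=|f(0)|$. The real part of $(g(\lambda)+g(-\lambda))/2$ is a real polynomial of degree at most $Q$ in $x=\cos(\lambda/2)$. It equals $|f(0)|$ at $x=1$ and is bounded by $\epsilon/2$ for $|x|\leq\cos(\delta/2)$. Hence $T_Q(1/\cos(\delta/2))\geq1/\epsilon$, and Equation \ref{eq:cheb} yields
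\begin{equation}
Q\geq E\cot(\delta/2).
\end{equation}

\emph{Arbitrary gates.} We combine Dirichlet's pigeonhole argument with the fact that matrices close to the identity have high rank \cite{Alon}.

For scalar $U$, a controlled query is the phase gate $\mathrm{diag}(1,e^{\pm i\lambda})$ on its control. Move it backwards until it meets a gate acting on that qubit. If there is none, it acts on $\ket0$ and can be dropped. The queries then merge into at most $2G$ phase gates, and the uncontrolled ones into a global phase. With $m=2G+1$, we can thus write
\begin{equation}
p(\lambda)=\bra0B_m\Phi_m(\lambda)B_{m-1}\cdots\Phi_1(\lambda)B_0\ket0,
\label{eq:normal}
\end{equation}
where the $B_j$ are fixed unitaries and $\Phi_j(\lambda)=1+(e^{ik_j\lambda}-1)P_j$ for integers $k_j$ and orthogonal projectors $P_j$. Expanding the product gives
\begin{equation}
f(\lambda)=\sum_{J\subset\{1,\dots,m\}}c_J\prod_{j\in J}\left(e^{ik_j\lambda}-1\right),
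\label{eq:expand}
\end{equation}
with $c_\emptyset=f(0)$ and $|c_J|\leq1/2$ for $J\neq\emptyset$.

Set $\rho=1/(2+2m/E)$ and define the real number $d>0$ by $\rho^d=\sqrt\epsilon$. Since $(1+\rho)^m\leq e^{E/2}=\epsilon^{-1/2}$,
\begin{align}
\sum_{q\leq d}\binom mq&\leq\rho^{-d}(1+\rho)^m\leq\frac1\epsilon,\label{eq:head}\\
\sum_{q>d}\binom mq\rho^{4q}&\leq\rho^{3d}(1+\rho)^m\leq\epsilon.\label{eq:tail}
\end{align}
Let $f_d$ be the part of Equation \ref{eq:expand} with $|J|\leq d$. Its frequencies are sums of at most $d$ of the $k_j$ with distinct indices. By Equation \ref{eq:head}, it has at most $1/\epsilon$ frequencies.

Consider the $N=\lfloor2\pi/\delta\rfloor$ multiples of $2\pi/N$ in $[0,2\pi)$. Their nonzero differences belong to $\Lambda$ modulo $2\pi$. Cut the unit circle into $D=\lceil2\pi/\rho^4\rceil$ equal arcs, and classify these $N$ phases $\lambda$ by the arcs that contain $e^{ik_1\lambda},\dots,e^{ik_m\lambda}$.

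Suppose that $N\geq D^m/\epsilon^2$. Then some class $\mathcal X$ has $n\geq1/\epsilon^2$ elements. For $\lambda,\mu\in\mathcal X$ and all $j$, we have $|e^{ik_j(\lambda-\mu)}-1|\leq\rho^4$. By Equation \ref{eq:tail}, $f$ and $f_d$ then differ by at most $\epsilon/2$ at $\lambda-\mu$. The matrix
\begin{equation}
\mathcal M=\left(f_d(\lambda-\mu)\right)_{\lambda,\mu\in\mathcal X}
\end{equation}
therefore has diagonal entries $f(0)$ and, by Equation \ref{eq:f}, off-diagonal entries of modulus at most $\epsilon$. Each frequency of $f_d$ contributes a matrix of rank one, so $\operatorname{rank}\mathcal M\leq1/\epsilon$. On the other hand, the Cauchy--Schwarz inequality for the singular values gives
\begin{equation}
\begin{split}
\operatorname{rank}\mathcal M&\geq\frac{|\operatorname{tr}\mathcal M|^2}{\operatorname{tr}\mathcal M^\dag\mathcal M}\geq\left(\frac1n+\frac{\epsilon^2}{|f(0)|^2}\right)^{-1}\\
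&\geq\frac{25}{61\epsilon^2}>\frac1\epsilon,
\end{split}
\end{equation}
where the last step uses $\epsilon\leq1/3$. This contradiction shows that $N<D^m/\epsilon^2$. Since $N\geq1/\delta$ and $D\leq7/\rho^4\leq e^5(1+m/E)^4$,
\begin{equation}
L\leq2E+m\left(5+4\ln(1+m/E)\right).
\label{eq:tradeoff}
\end{equation}

We deduce that
\begin{equation}
m\geq\frac L{10+8\ln(5+L/E)}.
\label{eq:m}
\end{equation}
If $L\geq4E$, then either $m>L$, or Equation \ref{eq:tradeoff} gives $m\geq L/(10+8\ln(1+L/E))$. If $L<4E$ and $\delta\leq1/81$, then $W$ is also a $(\delta,\delta^{1/4})$-reflection, and the first case gives $m\geq L/(10+8\ln5)$. If $\delta>1/81$, then $m\geq1\geq L/5$. This proves Equation \ref{eq:m}, and $G\geq m/3$ turns it into a bound on $G$.

\emph{Clifford+$\mathsf T$ gates.} Assume now that all gates are Clifford+$\mathsf T$. We use Galois conjugation, which is familiar from gate synthesis \cite{BCHK}, together with Jensen's formula.

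Let $\zeta=e^{i\pi/4}$, so that $\sqrt2=\zeta+\zeta^{-1}\in\mathbb Z[\zeta]$. The function $1+p$ is a nonzero Laurent polynomial in $e^{i\lambda}$ with coefficients in $2^{-G/2}\mathbb Z[\zeta]$. Let $c\neq0$ be its leading coefficient. The automorphism $\zeta\mapsto-\zeta$ of $\mathbb Q(\zeta)$ sends $H$ to $-H$, sends $\mathsf T$ to $Z\mathsf T$, and fixes CNOT. It thus maps $W$ to another unitary circuit, with amplitude $p'$. The image $c'$ of $c$ is a Fourier coefficient of $1+p'$, so $|c'|\leq2$. The field norm of the nonzero algebraic integer $2^{G/2}c$ is $2^{2G}|c|^2|c'|^2$, and it is at least $1$. Therefore $|c|\geq2^{-G-1}$.

By Jensen's formula and Equation \ref{eq:f},
\begin{equation}
\begin{split}
\ln|c|&\leq\frac1{2\pi}\int_{-\pi}^\pi\ln|1+p(\lambda)|\,d\lambda\\
&\leq-\left(1-\frac\delta\pi\right)E+\frac\delta\pi\ln2.
\end{split}
\end{equation}
As $\delta/\pi<1/9$, we get $G\geq8E/(9\ln2)-10/9\geq E-2$. Together with $G\geq1$, this gives $G\geq E/3$. We have proved the following.

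\begin{Prop} Let $0<\delta,\epsilon\leq1/3$. Every $(\delta,\epsilon)$-reflection with $Q$ queries, $G$ gates and any number of ancilla qubits satisfies $Q\geq\cot(\delta/2)\ln(1/\epsilon)$ and
\begin{equation}
G\geq\frac L{30+24\ln(5+L/E)}.
\label{eq:G}
\end{equation}
If its gates are Clifford+$\mathsf T$, then also $G\geq E/3$. With Proposition \ref{prop:opt}, the minimal number of Clifford+$\mathsf T$ gates in a $(\delta,\epsilon)$-reflection is therefore
\begin{equation}
\Theta\left(\ln\frac1\epsilon+\frac{\ln(1/\delta)}{\ln\left(2+\frac{\ln(1/\delta)}{\ln(1/\epsilon)}\right)}\right).
\end{equation}
\label{prop:lower}
\end{Prop}

When $E=\mathcal O(L)$, Equation \ref{eq:G} alone is $\Omega(\Gamma)$, so Proposition \ref{prop:opt} is optimal even among circuits with arbitrary two-qubit gates. Equation \ref{eq:m} only relies on the form of Equation \ref{eq:normal}. In the same range, $\Theta(\Gamma)$ is thus also the optimal number of calls to controlled powers of $U$ when everything else is free. At fixed $\epsilon$ this is $\Theta(L/\log L)$, whereas estimating a phase to precision $\delta$ takes $\Theta(L)$ such calls \cite{Bessen}.

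Since $\cot(\delta/2)\sim2/\delta$, the constant $2$ in Proposition \ref{prop:one} cannot be lowered. At fixed $\epsilon$ and $\eta$, the gate count of that proposition is optimal up to a factor $\mathcal O(\log\log(1/\delta))$. We do not know whether $\mathcal O(\Gamma)$ gates can be reached with a single ancilla qubit.

\end{document}
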